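\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\lis}{\mathsf{lis}}
\newcommand{\lds}{\mathsf{lds}}

\title{Longest Rollercoasters by Patience Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of distinct numbers is a \emph{$k$-rollercoaster}, for $k\geq 3$, if each of its maximal monotone contiguous pieces has at least $k$ elements. Gawrychowski, Manea and Serafin (2018) proved that a longest subsequence of this form in a sequence of length $n$ can be found in $O(nk^2)$ time, which is linear for constant $k$. Kim and Manea (2026) lowered the bound to $O(nk\log k)$ by adding finger-search trees to that algorithm.

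We give a simpler, self-contained proof, which also yields the better bound $O(nk)$. Our algorithm is deterministic and comparison-based, and reads the input once. It does not decompose the input, and it searches only by linear scans. For each direction it keeps at most $k$ short rows of patience sorting, and one long array with $k$ pointers that never move back.
\end{abstract}

\section{Introduction}

Monotone subsequences are among the oldest objects in the combinatorics of sequences. Erd\H{o}s and Szekeres~\cite{ES} showed that any $n$ distinct numbers contain one of length at least $\sqrt n$. A longest increasing subsequence (LIS) can be found in $O(n\log n)$ time by the procedure known as patience sorting, and Fredman~\cite{Fredman} showed that comparison-based algorithms cannot do better.

Rollercoasters are allowed to change direction, provided that they do not do so too often. A \emph{run} of a sequence is a monotone contiguous subsequence that cannot be extended, so neighbouring runs share one element. In a \emph{$k$-rollercoaster}, no run has fewer than $k$ elements. For instance, $(1,5,7,9,11,10,8,6,2,3,4)$ has the runs $(1,5,7,9,11)$, $(11,10,8,6,2)$ and $(2,3,4)$, so it is a $3$-rollercoaster but not a $4$-rollercoaster. The problem we study is to find, among the subsequences of a given sequence, a longest $k$-rollercoaster.

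Biedl et al.~\cite{Biedl}, motivated by drawing caterpillars on point sets, solved this problem for $k=3$ in $O(n\log n)$ time. Their method takes $O(nk\log n)$ time in general. Gawrychowski, Manea and Serafin~\cite{GMS} then showed that $O(nk^2)$ time suffices, so for constant $k$ the problem is easier than LIS. They also gave an $O(n\log^2 n)$-time algorithm and an $\Omega(n\log k)$ lower bound, which we do not revisit.

The proof of the $O(nk^2)$ bound cuts the input into parts that alternately contain an increasing and a decreasing subsequence of length $k$. A case analysis shows that consecutive elements of an optimal solution are at most four parts apart. A dynamic program with $2k$ states per element then treats every part in four rounds, and uses three different routines to find predecessors. Recently, Kim and Manea~\cite{KM} obtained $O(nk\log k)$ time. They keep this decomposition and this dynamic program, and answer the predecessor queries with finger-search trees.

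\subparagraph{Our contributions.}
We compute a longest $k$-rollercoaster in $O(nk)$ time, which implies both of these bounds. The algorithm needs neither the decomposition nor the $2k$ states, and uses only arrays and lists.

Think of running patience sorting from every position at which an increasing run might start. The rows that still have fewer than $k$ entries are nested, so only $k-1$ of them can be different, and we store these explicitly. A row that reaches length $k$ is merged into one long array. To search this array, we keep $k$ pointers that only move upwards, and so make at most $nk$ moves altogether. If a new element lies below all the pointers, we simply leave it out of the array. The main observation is that this is safe: such an element ends a long decreasing subsequence, and an optimal solution has no use for it there.

Several ingredients are known, although we prove all of them. The recurrence in Lemma~\ref{lem:rec} is the one behind the $O(n\log^2 n)$-time algorithm of~\cite{GMS}. The nesting in Lemma~\ref{lem:nest} underlies the row tower of Albert et al.~\cite{Albert} for LIS in sliding windows. Arrays of best last elements indexed by length were applied to rollercoasters in~\cite{Biedl}. Pointers or fingers that follow monotone subsequences appear in~\cite{GMS,KM}, and our rule for choosing a pointer is the classical greedy partition into monotone subsequences. What we add is the merging of rows into a single array, together with the rule for leaving elements out.

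Section~\ref{sec:prel} recalls patience sorting. Section~\ref{sec:alg} computes the optimal length, and Section~\ref{sec:construct} recovers the subsequence.

\section{Preliminaries}
\label{sec:prel}

The input is a sequence $S[1:n]$ of distinct real numbers, which we access only by comparisons, and an integer $k$ with $3\leq k\leq n$. We write $S[t:x]$ for $(S[t],\ldots,S[x])$. The lengths of its longest increasing and longest decreasing subsequences are denoted by $\lis(t,x)$ and $\lds(t,x)$.

Patience sorting maintains an increasing array, called a \emph{row}. To \emph{insert} a number $v$, we count the entries smaller than $v$, say $h$, and write $v$ in cell $h+1$. Thus $v$ replaces the smallest entry greater than $v$, or is appended if there is none. Let $R_t$ be the row obtained from the empty one by inserting $S[t],\ldots,S[x]$, where $x$ will be clear from the context. Then
\begin{equation}
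\label{eq:row}
\text{$R_t[j]$ is the smallest last element of an increasing subsequence of length $j$ in $S[t:x]$,}
\end{equation}
and $R_t$ has $\lis(t,x)$ entries. This follows by induction on $x$: the new element can end an increasing subsequence of length $j$ exactly when $j\leq h+1$, and it improves on the old entry only for $j=h+1$.

\begin{lemma}
\label{lem:nest}
Let $t<t'\leq x$. After the insertion of $S[x]$, every entry of $R_{t'}$ is an entry of $R_t$. Consequently, if $\lis(t,x)=\lis(t',x)$, then $\lis(t,y)=\lis(t',y)$ for all $y\geq x$.
\end{lemma}

\begin{proof}
Before $S[t']$ is inserted, $R_{t'}$ is empty and the inclusion holds. Inserting $v$ adds $v$ to both rows, and $R_t$ loses at most its smallest entry greater than $v$. If that entry belongs to $R_{t'}$, it is also the smallest entry of $R_{t'}$ greater than $v$, so $R_{t'}$ loses it too. Hence the inclusion is preserved. Finally, nested rows of the same length are equal, and equal rows stay equal.
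\end{proof}

\section{Computing a Longest $k$-Rollercoaster in $O(nk)$-Time}
\label{sec:alg}

Let $\inc[x]$ be the maximum length of a $k$-rollercoaster in $S[1:x]$ whose last run is increasing, or $1$ if there is none. It need not contain $S[x]$. Define $\dec[x]$ in the same way for a decreasing last run. Both arrays are non-decreasing. The answer is $\max\{\inc[n],\dec[n]\}$, where the value $1$ means that $S$ contains no $k$-rollercoaster.

\begin{lemma}
\label{lem:rec}
For every $x$,
\[
\inc[x]=\max\bigl(\{1\}\cup\{\dec[t]-1+\lis(t,x) : t\leq x,\ \lis(t,x)\geq k\}\bigr).
\]
The same holds with $\inc$ and $\dec$ exchanged and $\lds$ in place of $\lis$.
\end{lemma}

\begin{proof}
Suppose that $\lis(t,x)\geq k$, and let $Q$ be a LIS of $S[t:x]$. If $\dec[t]=1$, then $Q$ shows that $\inc[x]\geq\dec[t]-1+\lis(t,x)$. Otherwise, let $A$ be a rollercoaster attaining $\dec[t]$. Concatenate $A$ and $Q$, but of the last element of $A$ and the first element of $Q$ keep only the smaller (one copy, if they coincide). The element we keep can both end the last run of $A$ and begin $Q$. So all run lengths are preserved, and we obtain the same inequality.

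Conversely, let the last run of a rollercoaster attaining $\inc[x]$ begin with $S[t]$. This run has at least $k$ and at most $\lis(t,x)$ elements. The prefix ending with $S[t]$ is a single element or a $k$-rollercoaster with a decreasing last run, so it has at most $\dec[t]$ elements.
\end{proof}

\subparagraph{Description of the algorithm.}
For $x=1,\ldots,n$, step $x$ computes $\inc[x]$ and $\dec[x]$. We describe the half that computes $\inc$. The other half has its own copy of all the data, reverses the order on the numbers, and exchanges $\inc$ and $\dec$. We maintain:
\begin{itemize}
\item a list $L$ of positions $t$, largest first, each stored with its row $R_t$; initially $L$ is empty;
\item an array $U[0:n]$, initially filled with $+\infty$;
\item $k$ pointers $f_1,\ldots,f_k$ into $U$, initially equal to $0$.
\end{itemize}
Informally, $U[\ell]$ is a small last element of a solution of length $\ell$ that we may try to extend upwards. Algorithm~\ref{alg:step} gives the details.

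\begin{algorithm}[ht]
\caption{Step $x$ of the computation of $\inc$}
\label{alg:step}
\begin{enumerate}
\item If $U[f_i]>S[x]$ for all $i$, then \emph{skip} $S[x]$, that is, go to phase 2. Otherwise, \emph{use} the pointer $f_i$ with the smallest $i$ such that $U[f_i]<S[x]$: increment $f_i$ as long as $U[f_i+1]<S[x]$, and then set $U[f_i+1]\gets S[x]$.
\item Add $x$ to $L$ with an empty row. Insert $S[x]$ into every row in $L$.
\item Among positions in $L$ whose rows have the same length, keep only the largest.
\item If some $t\in L$ has a row of length $k$, remove it from $L$ and \emph{merge} it: for $b=\dec[t]-1$, set
\[
U[\ell]\gets-\infty \quad (0\leq\ell\leq b),\qquad
U[b+j]\gets\min\{U[b+j],R_t[j]\}\quad (1\leq j\leq k).
\]
\item Report as $\inc[x]$ the largest $\ell$ with $U[\ell]<+\infty$, or $1$ if there is none.
\end{enumerate}
\end{algorithm}

Between steps, the rows in $L$ have distinct lengths smaller than $k$. A position $t$ merged in step $x$ satisfies $t<x$, so $\dec[t]$ is already known. Until the first merge, $U$ does not change and all elements are skipped; from then on, $U[0]=-\infty$. The following two properties hold throughout:
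\begin{center}
\emph{$U$ is sorted in non-decreasing order, and no cell of $U$ ever increases.}
\end{center}
Indeed, phase 1 overwrites the first entry greater than $S[x]$ with $S[x]$, and a merge takes the cellwise minimum of $U$ and the sorted array $(-\infty,\ldots,-\infty,R_t[1],\ldots,R_t[k],+\infty,\ldots)$.

For example, let $k=3$ and $S=(1,5,7,9,11,10,8,6,2,3,4)$. After step $5$ we have $U[1:5]=(1,5,7,9,11)$. The next three steps use $f_1,f_2,f_3$ to write $10,8,6$ in cells $5,4,3$, and leave these pointers at $4,3,2$. The elements $2,3,4$ are then skipped. But they form the row $R_9$, and $\dec[9]=9$, so step $11$ merges them into cells $9,10,11$.

\subparagraph{Correctness.}
We argue by induction on $x$, for both halves together. So we may assume that all merges up to and including step $x$ read correct values. Below, $\inc$ and $\dec$ always denote the true values. We first show that the reported value is not too large. This also shows that all accesses stay within $U[0:n]$.

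\begin{lemma}
\label{lem:sound}
If $U[\ell]<+\infty$ at any moment up to the end of step $x$, then $\ell\leq\inc[x]$.
\end{lemma}

\begin{proof}
Every such cell has a \emph{certificate}: a merged position $t$ and an increasing subsequence $Q$ of $S[t:x]$ that ends with $U[\ell]$ and satisfies $\ell\leq\dec[t]-1+|Q|$. Here the empty sequence is considered to end with $-\infty$. Indeed, the cells changed by a merge are certified by the empty sequence or by~\eqref{eq:row}. The cell $f_i+1$ written in phase 1 is certified by appending the new element to the certificate of cell $f_i$. Since $t$ was merged, $\lis(t,x)\geq k$, and Lemma~\ref{lem:rec} gives $\ell\leq\dec[t]-1+\lis(t,x)\leq\inc[x]$.
\end{proof}

For a step $y\leq x$ that comes after the first merge, let $h(y)$ be the largest $\ell$ such that $U[\ell]<S[y]$ at the beginning of that step. If the step uses a pointer, it leaves the pointer at $h(y)$ and writes $S[y]$ in cell $h(y)+1$. The next lemma says that otherwise much better solutions are already available.

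\begin{lemma}
\label{lem:skip}
If a step $y$ after the first merge skips $S[y]$, then $\min\{\inc[y],\dec[y]\}\geq h(y)+k$.
\end{lemma}

\begin{proof}
Let $z_{k+1}=y$. For $i=k,\ldots,1$, let $z_i$ be the last step before $z_{i+1}$ that used $f_i$. To see that it exists, note that step $z_{i+1}$ skipped its element or used $f_{i+1}$, so it found $U[f_i]>S[z_{i+1}]$. An unused pointer would still point to $U[0]=-\infty$.

At the beginning of step $z_{i+1}$ we have $f_i=h(z_i)$, and since cells never increase,
\[
S[z_{i+1}]<U[h(z_i)]<S[z_i].
\]
As $U$ is sorted, this also gives $h(z_{i+1})<h(z_i)$. Therefore $\lds(z_1,y)\geq k+1$ and $h(z_1)\geq h(y)+k$. By Lemma~\ref{lem:sound}, $\inc[z_1]\geq h(z_1)\geq h(y)+k$. Finally, $\inc[y]\geq\inc[z_1]$ by monotonicity, and $\dec[y]\geq\inc[z_1]$ by Lemma~\ref{lem:rec}.
\end{proof}

It remains to show that the reported value is not too small.

\begin{lemma}
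\label{lem:complete}
If $\inc[x]>1$, then $U[\inc[x]]<+\infty$ after step $x$.
\end{lemma}

\begin{proof}
Let $t$ be the largest position attaining the maximum in Lemma~\ref{lem:rec}. Put $b=\dec[t]-1$ and $m=\lis(t,x)\geq k$, so that $\inc[x]=b+m$. If phase 3 of some step up to $x$ discarded $t$ in favour of $t'>t$, then $\lis(t',x)=m$ by Lemma~\ref{lem:nest}. Since $\dec[t']\geq\dec[t]$, this would contradict the choice of $t$. Hence $t$ is merged in some step $x_0\leq x$.

Let $y_1<\cdots<y_m$ be the positions of a LIS of $S[t:x]$. We show by induction on $j$ that
\[
U[b+j]\leq S[y_j]\quad\text{after step }\max\{x_0,y_j\}.
\]
The case $j=m$ proves the lemma. If $y_j\leq x_0$, then at the time of the merge $j\leq k$ and $R_t[j]\leq S[y_j]$ by~\eqref{eq:row}, and the claim follows.

Now let $y=y_j>x_0$. At the beginning of step $y$ we have $U[b+j-1]<S[y]$, by the induction hypothesis if $j>1$, and because $U[b]=-\infty$ if $j=1$. Thus $h(y)\geq b+j-1$. If step $y$ uses a pointer, it writes $S[y]$ in cell $h(y)+1\geq b+j$, and the claim follows because $U$ is sorted.

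Suppose instead that $S[y]$ is skipped. By Lemma~\ref{lem:skip}, both $\inc[y]$ and $\dec[y]$ are at least $b+j+k-1$. Consider the remaining $m-j+1$ elements $S[y_j],\ldots,S[y_m]$. If there are at least $k$ of them, Lemma~\ref{lem:rec} gives $\inc[x]\geq\dec[y]+m-j>b+m$. If there are fewer, then $\inc[x]\geq\inc[y]\geq b+j+k-1>b+m$. Either way, we contradict $\inc[x]=b+m$.
\end{proof}

By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, step $x$ reports $\inc[x]$ whenever $\inc[x]>1$. If $\inc[x]=1$, then no row has reached length $k$, nothing has been merged, and the step reports $1$. This completes the induction.

\subparagraph{Running time.}
Phase 1 takes $O(k)$ time, apart from moving a pointer. The pointers never move back, so they make at most $nk$ moves in total.

Phase 2 handles at most $k$ rows, each with fewer than $k$ entries. By Lemma~\ref{lem:nest}, the number of entries smaller than $S[x]$ does not decrease from one row of $L$ to the next. So the scan of each row can begin at the index where the previous scan stopped, and the whole phase takes $O(k)$ time. Rows of equal length are adjacent in $L$, so phase 3 takes $O(k)$ time as well.

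In phase 4 we write $-\infty$ from cell $b$ downwards, and stop on meeting a cell that already holds it. This happens once per cell, and the rest of the phase takes $O(k)$ time. For phase 5, we update the largest index with $U[\ell]<+\infty$ whenever we write to $U$. The only storage consists of $O(1)$ arrays of length $O(n)$ and $O(k)$ arrays of length $k$. We have proved the following.

\begin{theorem}
\label{thm:main}
Given $n$ distinct real numbers and $3\leq k\leq n$, a deterministic comparison-based algorithm computes the maximum length of a $k$-rollercoaster subsequence in $O(nk)$ time and $O(n+k^2)$ space.
\end{theorem}

\section{Constructing a Longest $k$-Rollercoaster}
\label{sec:construct}

To output an optimal subsequence, we store with every entry of a row an increasing subsequence as in~\eqref{eq:row}, and with every cell of $U$ its certificate from Lemma~\ref{lem:sound}. Subsequences are kept as backward-linked lists that share their prefixes. Each write creates at most one list node, so this takes $O(nk)$ time and space.

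After each step $x$ with $\inc[x]>1$, we record the certificate $(t,Q)$ of cell $\inc[x]$, and we do the same for $\dec[x]$. Since
\[
\inc[x]\leq\dec[t]-1+|Q|\leq\dec[t]-1+\lis(t,x)\leq\inc[x],
\]
equality holds throughout, and $Q$ is a LIS of $S[t:x]$ with at least $k$ elements. If $\dec[t]=1$, then $Q$ attains $\inc[x]$. Otherwise, we recursively construct a rollercoaster attaining $\dec[t]$, and join $Q$ to it as in the proof of Lemma~\ref{lem:rec}. Starting from the larger of $\inc[n]$ and $\dec[n]$, this produces a longest $k$-rollercoaster in $O(n)$ further time.

\end{document}
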